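\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\remark}{\vspace{10pt}\noindent{\bf Remark.} }

\title{A Short Proof for Polychromatic Coloring of Tuples\\ with respect to Balls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $P$ be a finite set of points in $\R^d$, where $d\ge2$, and let $t=\lfloor\frac{d+3}{2}\rfloor$. Biniaz, De Carufel, Maheshwari, Smid, Smorodinsky, and Stojakovi\'c proved that the $t$-element subsets of $P$ can be $k$-colored so that all colors appear in every ball with at least $(\frac{5ed^3}{4})^k$ points of $P$. Their proof relies on an earlier theorem about deep tuples. We give a short proof from first principles. Our coloring is greedy: each color class but the last is a minimal family of uncolored tuples that has a member in every large ball.
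\begin{itemize}
\item For balls in $\R^d$ we obtain the threshold $t\lambda^{k-1}$, where $\lambda=et(d+3)$. This implies their theorem, and reduces the base from order $d^3$ to order $d^2$.
\item For disks in the plane, the non-planarity of $K_{3,3}$ gives the threshold $2(k-1)^3+3k-2$ for $k\ge2$. This implies their planar bound $3.7^k$.
\item For $(d+1)$-tuples in any hypergraph of VC-dimension at most $d$, the same coloring has threshold $(2k-1)(d+1)$.
\end{itemize}
\end{abstract}

\section{Introduction}
The subject of polychromatic coloring in geometry goes back to a question of Pach~\cite{Pach} on decomposing multiple coverings. For unit disks it can be phrased as follows.

\begin{quote}
\emph{Can the points of every finite planar set be colored red and blue so that no unit disk with sufficiently many of the points is monochromatic?}
\end{quote}

\noindent Pach and P\'alv\"olgyi~\cite{PP} showed that no fixed number of points is sufficient. Positive results become possible when the colors are given to small subsets of the points.

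Let $H=(V,E)$ be a finite hypergraph, and call the $t$-element subsets of $V$ its \emph{$t$-tuples}. We write $f_H(t,k)$ for the least $m$ with the following property: the $t$-tuples can be colored with $k$ colors so that every hyperedge of size at least $m$ contains a tuple of each color. A finite set $P\subset\R^d$ defines a \emph{ball hypergraph}, whose hyperedges are the sets $B\cap P$ for closed balls $B$.

The main theorem of Biniaz et al.~\cite{BDMSSS} states that, for $d\ge2$ and $P$ in general position, the ball hypergraph satisfies
\begin{equation}\label{eq:old}
f_H(t,k)\le\left(\frac{5ed^3}{4}\right)^k\qquad\text{for }t=\left\lfloor\frac{d+3}{2}\right\rfloor,
\end{equation}
where $e$ is the base of the natural logarithm. In the plane they improve this to $f_H(2,k)\le3.7^k$. The purpose of this note is to give short and complete proofs of both bounds.

\subsection{Other Related Results}
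Tuple colorings of geometric hypergraphs were studied by Ackerman, Keszegh, and P\'alv\"olgyi~\cite{AKP}, who obtained polynomial bounds for axis-parallel boxes. The proof of~\eqref{eq:old} in~\cite{BDMSSS} colors a tuple according to the size of the smallest hyperedge containing it, and shrinks balls to prescribed sizes. Its main ingredient is quoted from Smorodinsky, Sulovsk\'y, and Wagner~\cite{SSW}: among any $n$ points there is a \emph{deep} $t$-tuple, one for which every ball containing it holds at least roughly $\frac{4n}{5ed^3}$ of the points. That theorem sharpens a result of B\'ar\'any et al.~\cite{BSSU}. The bound $3.7^k$ depends on a further theorem of this kind, due to Ramos and Via\~na~\cite{RV}.

Recently, Smorodinsky~\cite{Smo} proved a bound of $O(k)$ for pairs with respect to disks, and for $(d+1)$-tuples in shrinkable hypergraphs of VC-dimension at most $d$. The first proof combines random sampling, a degeneracy ordering, and the $\epsilon$-net theorem. The second uses down-compression and Hall's theorem in place of the ordering. For balls in dimension $d\ge3$, that paper leaves open whether its method reaches the tuple size in~\eqref{eq:old}.

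\subsection{Preliminaries}
All of our proofs go through the following notion.

\begin{definition}[Private family]
A family $N$ of $t$-tuples of a hypergraph is private if each $T\in N$ lies in a hyperedge that contains no other member of $N$. We call such a hyperedge, or a ball that defines it, private for $T$.
\end{definition}

We say that some families of $t$-tuples \emph{cover} a vertex set $X$ if every $t$-tuple of $X$ belongs to one of them.

Every hyperedge of a ball hypergraph is defined by a ball with no point of $P$ on its boundary, so it remains a hyperedge after a small perturbation of $P$. A coloring for the perturbed set then works for $P$. We may therefore assume throughout that no $d+1$ points lie on a hyperplane and no $d+2$ points lie on a sphere.

\subsection{Our Contributions}
Our main result is a self-contained proof of the following form of~\eqref{eq:old}.

\begin{theorem}\label{thm:balls}
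Let $d\ge2$, $t=\lfloor\frac{d+3}{2}\rfloor$, and $\lambda=et(d+3)$. For the ball hypergraph $H$ of any finite set in $\R^d$ and any $k\ge1$,
\[f_H(t,k)\le t\lambda^{k-1}\le\left(\frac{5ed^3}{4}\right)^k.\]
\end{theorem}

The proof still passes through a deep tuple, but we obtain one directly. The only geometric step is an elementary count (Lemma~\ref{lem:count}), which takes the place of the theorem of~\cite{SSW} and improves its constant. In the plane, neither deep tuples nor sampling are needed.

\begin{theorem}\label{thm:disks}
For the ball hypergraph $H$ of any finite set in $\R^2$ and any $k\ge2$,
\[f_H(2,k)\le2(k-1)^3+3k-2\le3.7^k.\]
\end{theorem}

For large $k$ this is weaker than the bound of~\cite{Smo}. Its merits are the shorter proof and the explicit constants, which recover $3.7^k$ for every $k$. (For $k=1$ we trivially have $f_H(2,1)\le2$.) The next theorem implies Theorem~5 of~\cite{BDMSSS} and the linear bound of~\cite{Smo} for $(d+1)$-tuples, without their assumption that hyperedges can be shrunk.

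\begin{theorem}\label{thm:vc}
Every finite hypergraph $H$ of VC-dimension at most $d$ satisfies $f_H(d+1,k)\le(2k-1)(d+1)$ for all $k\ge2$.
\end{theorem}

\section{Coloring Tuples by Private Families}
This section describes the coloring used for all three theorems. Removing minimal hitting sets one after another is the method of Smorodinsky and Yuditsky~\cite{SY} for points and halfplanes. We apply it to tuples.

\begin{lemma}\label{lem:greedy}
Let $H$ be a hypergraph in which no set of $m$ vertices can be covered by $k-1$ private families of $t$-tuples. Then $f_H(t,k)\le m$.
\end{lemma}

\begin{proof}
Call a hyperedge large if it has at least $m$ vertices. As long as the colored tuples form at most $k-1$ private families, every large hyperedge contains an uncolored tuple. For $i=1,\dots,k-1$, give color $i$ to an inclusion-minimal family of uncolored tuples that has a member in every large hyperedge. This family is private: by minimality, each of its members is the only member in some large hyperedge. Give color $k$ to all tuples that remain.
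\end{proof}

\section{Coloring Tuples with respect to Balls and Disks}
We now prove Theorems~\ref{thm:balls} and~\ref{thm:disks}, by bounding the size of a point set that is covered by $k-1$ private families.

\subsection{Points and Balls in $\R^d$}
Let $t$ and $\lambda$ be as in Theorem~\ref{thm:balls}. A tuple $T$ is \emph{isolated} in a set $X$ if $T=B\cap X$ for some ball $B$. To count such tuples, we move each isolating ball to an extreme position and read off a set of at most $t-1$ points that almost determines the tuple. Case~1 below is in the spirit of linear programming with few violated constraints~\cite{Cla,Mat}. Case~2 reverses the direction of optimization, as in Seidel's proof of the asymptotic upper bound theorem~\cite{Sei}.

\begin{lemma}\label{lem:count}
A set $X$ of $n$ points in $\R^d$ has at most $(d+3)\binom{n}{t-1}$ isolated $t$-tuples.
\end{lemma}

\begin{proof}
Since $\binom nt\le n\binom n{t-1}$, we may assume that $n>d+3\ge2t$. Let $L$ be the set of vectors $x\in\R^X$ of the form
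\[x_p=\rho-\|p-c\|^2=(\rho-\|c\|^2)+2\langle c,p\rangle-\|p\|^2\qquad(p\in X),\]
where $c\in\R^d$ and $\rho\in\R$. The ball with center $c$ and radius $\sqrt\rho$ contains $p$ exactly when $x_p\ge0$. By general position, $L$ is an affine space of dimension $d+1$, and each $x\in L$ has at most $d+1$ zero coordinates. Fix $M>0$ so large that for every isolated $t$-tuple $T$ the polyhedron
\[C_T=\{x\in L:\ 0\le x_p\le M\text{ for }p\in T,\ \ x_p\le0\text{ for }p\notin T\}\]
is nonempty. Order $\R^X$ lexicographically by $\succ$. Every coordinate is bounded above on $C_T$, so $C_T$ has a largest point $x^T$, and this point is a vertex.

\medskip\noindent\emph{Case 1: $x^T_p>0$ for some $p$.} Choose one such $p$, which must lie in $T$, and charge $T$ to $S=T\setminus\{p\}$. Among the tuples charged to a given $S$, let $T=S\cup\{p\}$ have the smallest vector $x=x^T$. Let $S\cup\{q\}$ be another one, with vector $y$. Since $y_q>0\ge x_q$, we have $y\ne x$, and so $y\succ x$.

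We claim that $x_q=0$. Otherwise $x_p>0>x_q$, and $y$ satisfies every constraint of $C_T$ except $y_p\ge0$ and $y_q\le0$. Then for small $\epsilon>0$ the point $x+\epsilon(y-x)\succ x$ lies in $C_T$, a contradiction. Hence there are at most $d+1$ choices for $q$, and at most $(d+2)\binom n{t-1}$ tuples fall in this case.

\medskip\noindent\emph{Case 2: $x^T$ has no positive coordinate.} Then $x^T$ is a vertex at which no upper bound $M$ is attained, so it has exactly $d+1$ zero coordinates. These include $T$. Charge $T$ to the set $S$ of the other $d+1-t$ zeros.

Suppose that two tuples are charged to the same $S$. Their vectors have different zero sets, so we may call them $x\succ y$, with $x=x^T$. For small $\epsilon>0$, the point $x+\epsilon(x-y)\succ x$ is zero on $S$, has coordinates $-\epsilon y_p\in[0,M]$ for $p\in T$, and is negative elsewhere. It therefore lies in $C_T$, a contradiction. As $d+1-t\le t-1\le n/2$, at most $\binom n{d+1-t}\le\binom n{t-1}$ tuples fall in this case.
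\end{proof}

The next step is the sampling argument of Clarkson and Shor~\cite{CS}, which is a standard way to find deep tuples; see, for example,~\cite{BDMSSS,BMT}.

\begin{lemma}\label{lem:deep}
Let $X$ be a set of $n\ge t$ points in $\R^d$, and for each $t$-tuple $T$ of $X$ let $B_T$ be a ball containing $T$. Then some $B_T$ contains at least $(n+1)/\lambda$ points of $X$.
\end{lemma}

\begin{proof}
Let $s=\max_T|B_T\cap X|$ and $w=s-t+1$. Sample each point of $X$ independently with probability $1/w$. The ball $B_T$ isolates $T$ in the sample with probability at least $w^{-t}(1-1/w)^{w-1}\ge w^{-t}/e$. The expected number of $(t-1)$-tuples in the sample is $\binom n{t-1}w^{1-t}$. Applying Lemma~\ref{lem:count} to the sample and taking expectations gives
\[\binom nt\frac{w^{-t}}{e}\le(d+3)\binom n{t-1}w^{1-t}.\]
This says that $n-t+1\le\lambda(s-t+1)$. Since $\lambda(t-1)\ge t$, we get $n+1\le\lambda s$.
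\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:balls}]
We show by induction on $q$ that a set $X$ covered by $q$ private families has $|X|+1\le t\lambda^q$. This is clear if $|X|<t$, as must be the case when $q=0$.

Otherwise, choose for each $t$-tuple $T$ of $X$ a family that contains it, and a ball $B_T$ that is private for $T$ in that family. By Lemma~\ref{lem:deep}, some $T$ has $|X|+1\le\lambda|B_T\cap X|$. Delete one point of $T$ from $B_T\cap X$. What remains contains no member of the family of $T$, so it is covered by the other $q-1$ families. By induction $|B_T\cap X|\le t\lambda^{q-1}$, which completes the step.

Lemma~\ref{lem:greedy}, with $m=\lfloor t\lambda^{k-1}\rfloor$, now gives $f_H(t,k)\le t\lambda^{k-1}\le\lambda^k$. Finally, $t(d+3)\le\frac54d^3$: both sides equal $10$ for $d=2$, and for $d\ge3$ the left side is at most $\frac12(d+3)^2\le2d^2$.
\end{proof}

\subsection{Points and Disks in $\R^2$}
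A private family of pairs is a graph. Such graphs are locally Delaunay in the sense of Pinchasi and Smorodinsky~\cite{PS}, and we need only the following property.

\begin{lemma}\label{lem:k33}
A private graph with respect to disks has no subgraph $K_{3,3}$.
\end{lemma}

\begin{proof}
Suppose that it has one. The private disk of an edge $ab$ of this subgraph contains none of the other four vertices, because each of them is adjacent to $a$ or $b$. Take two edges $ab$ and $a'b'$ with no common endpoint. Let their private disks have centers $c,c'$ and radii $r,r'$. The function
\begin{equation}\label{eq:radical}
z\mapsto(r^2-\|z-c\|^2)-(r'^2-\|z-c'\|^2)
\end{equation}
is affine, positive at $a,b$, and negative at $a',b'$. So the segments $ab$ and $a'b'$ are disjoint. As no three points are collinear, we have a plane drawing of $K_{3,3}$, which is impossible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:disks}]
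Put $q=k-1$, $\delta=2q^2+3$, and $m=q\delta+1=2(k-1)^3+3k-2$. Suppose that $q$ private graphs cover a set of $m$ points. On this set, one of them has average degree at least $\delta$. We count stars as K\H{o}v\'ari, S\'os, and Tur\'an~\cite{KST} do. By Lemma~\ref{lem:k33}, any three points have at most two common neighbors, so by convexity
\[m\binom\delta3\le\sum_v\binom{\deg v}3\le2\binom m3.\]
This gives the contradiction
\[2q^2\delta^2=\delta^2(\delta-3)<\delta(\delta-1)(\delta-2)\le2(m-1)(m-2)<2q^2\delta^2.\]
Hence $f_H(2,k)\le m$ by Lemma~\ref{lem:greedy}. For $k=2,3$ we have $m=6,23$, and for $k\ge4$ we have $m\le2k^3\le3.7^k$.
\end{proof}

\remark With two classical theorems, the same argument gives $f_H(t,k)=O_d(k^{3^{t-1}})$ for balls in every dimension, where $t=\lfloor\frac{d+3}{2}\rfloor$. Let $K$ be the complete $t$-partite $t$-uniform hypergraph with parts of size three. By the van Kampen--Flores theorem~\cite[Chapter~5]{MatBU}, however the vertices of $K$ are placed in $\R^{2t-2}$, some two disjoint edges have intersecting convex hulls. If a private family contained $K$, the private ball of each edge would avoid the other vertices of $K$, and~\eqref{eq:radical} would separate any two disjoint edges. Since $d\le2t-2$, private families are $K$-free. By a theorem of Erd\H{o}s~\cite{Erd}, a $K$-free family has $O_t(n^{t-3^{1-t}})$ members among any $n$ points. So $k-1$ private families can cover only $O_d(k^{3^{t-1}})$ points, and Lemma~\ref{lem:greedy} applies.

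\section{Coloring Tuples under Bounded VC-Dimension}
Here we use the Sauer--Shelah lemma~\cite{Sau,She}: the hyperedges of a hypergraph of VC-dimension at most $d$ have at most $\sum_{i\le d}\binom mi$ distinct intersections with a set of $m$ vertices.

\begin{proof}[Proof of Theorem~\ref{thm:vc}]
Let $X$ be a set of $m=(2k-1)(d+1)$ vertices. Distinct members of a private family that lie in $X$ have private hyperedges with distinct intersections with $X$. So a private family has at most $\sum_{i\le d}\binom mi\le2\binom md$ members in $X$, where the inequality holds because $m\ge3d$. The number of $(d+1)$-tuples of $X$ is $\frac{m-d}{d+1}\binom md>2(k-1)\binom md$. Thus $k-1$ private families do not cover $X$, and Lemma~\ref{lem:greedy} applies.
\end{proof}

\section{Conclusions}
One greedy coloring gives the bounds of~\cite{BDMSSS} for balls, for disks, and for bounded VC-dimension. In each case the problem reduces to asking how many private families are needed to cover a set of given size.

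For balls in $\R^d$ our answer is exponential in $k$ with a base of order $d^2$, or polynomial in $k$ with an exponent that grows exponentially in $d$. It would be interesting to know whether this coloring achieves a threshold that is polynomial in $d$ and $k$ together.

\end{document}
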